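\documentclass[prl,twocolumn,letterpaper]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Perfect quantum state transfer with near-maximal speed-up on unweighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unweighted graphs with $V$ vertices and degree polylogarithmic in $V$ are
constructed on which a quantum particle reaches one of two outputs with unit
probability in constant time, while every classical algorithm needs
$V^{1-o(1)}$ queries to predict which one. The exponent is optimal. A second
family has the size, degree and transfer time of the hypercube, yet merely
finding its output takes exponentially many classical queries. In contrast,
the weighted networks generated by spinor bosons on two sites, which were
proposed for this purpose, can be crossed classically in polynomial time.
\end{abstract}

\maketitle

A continuous-time quantum walk (CTQW) is the motion of a particle whose
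Hamiltonian is the adjacency matrix of a graph. On two binary trees with
randomly welded leaves it finds the output vertex exponentially faster than
any classical algorithm~\cite{Childs03}, and related speed-ups hold on many
random layered graphs~\cite{BLH}. The particle is not certain to arrive,
however. Certainty has been obtained on the welded trees by supplementing a
discrete-time walk with amplitude amplification~\cite{LLL}. On the hypercube
the situation is reversed: free evolution gives perfect state transfer
(PST)~\cite{Christandl04}, but a classical algorithm also finds the output in
polynomial time~\cite{Childs03}.

Feder~\cite{Feder06} obtained an infinite hierarchy of exponentially large
weighted graphs with PST from the Fock states of spinor bosons, and argued
without proof that some of them defeat every efficient classical algorithm.
Hard instances can instead be built by encoding a quantum computation in a
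Hamiltonian, but the known encodings use engineered couplings of varying
strength and sign~\cite{Peres85}, switch edges on and off~\cite{Underwood10},
or give up perfect arrival~\cite{Childs09}. Exactness is a severe constraint
on a fixed unweighted graph: for any bound on the degree, only finitely many
connected graphs have PST~\cite{Godsil12}. Large separations between quantum
and classical query complexity are known for Boolean functions, both with
bounded error~\cite{Bansal21,Sherstov21} and without error~\cite{Exact}. To
the author's knowledge, no superpolynomial separation has been proved for PST
on unweighted graphs.

Three results are derived below. First, the boson graphs built on the
two-vertex chain give no exponential speed-up for end-to-end traversal.
Second, there are unweighted $n$-regular graphs with $2^n$ vertices and PST on
which finding the output takes $\Omega(2^{n/2}n^{-7/4})$ classical queries.
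For this degree and transfer time, only the constant in the exponent could be
improved. The third and main result is that any bounded-error quantum query
circuit can be converted into PST on an unweighted graph, whose size exceeds
the dimension of the circuit's state space by only a polynomial factor in the
circuit size. This yields graphs with $V$ vertices and degree
$(\log V)^{O(1)}$ on which predicting the destination takes $V^{1-o(1)}$
classical queries.

Consider a graph with $V$ vertices, maximum degree $\Delta$ and adjacency
matrix $A$. It has PST from $a$ to $b$ at the hitting time $t_h$ if
$|\langle b|e^{-iAt_h}|a\rangle|=1$. An unweighted graph has $A_{uv}\in\{0,1\}$
and no loops. A classical algorithm may be adaptive and randomized, and learns
about the graph through queries, each of which returns the list of neighbors
of one vertex. Both constructions rest on the graph of $D$ identical bosons on
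two sites. This is a chain with sites $0,\ldots,D$ and adjacency matrix $K_D$,
in which sites $\ell-1$ and $\ell$ are coupled by
$J_\ell=\sqrt{\ell(D+1-\ell)}$. Each boson changes sites in time $\pi/2$, so
that~\cite{Christandl04,Feder06}
\begin{equation}
e^{-iK_D\pi/2}|\ell\rangle=(-i)^D|D-\ell\rangle.
\label{mirror}
\end{equation}

The boson hierarchy is easy to cross because it inherits the squares of the
hypercube. Suppose that the vertices of a positively weighted graph are
divided into levels $0,\ldots,D$, with edges only between consecutive levels,
and write $A=R+R^T$ where $R$ raises the level. Call the graph a \emph{ladder}
if levels $0$ and $D$ are single vertices, every vertex below the top has an
upper neighbor, and $[R,R^T]$ is diagonal. The two-vertex chain is a ladder.
Now place $N$ bosons on any ladder, with a fixed number in each spin state
$\sigma$, and assign to each Fock state the sum of the levels of its bosons.
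The raising operator
$\hat R=\sum_{ij\sigma}R_{ij}\hat a^\dag_{i\sigma}\hat a_{j\sigma}$ has
non-negative entries and satisfies
\begin{equation}
[\hat R,\hat R^T]=\sum_{i\sigma}[R,R^T]_{ii}\,
\hat a^\dag_{i\sigma}\hat a_{i\sigma},
\end{equation}
so the new graph is again a ladder. Its height $D$ and norm $\|A\|$ are
multiplied by $N$, and its maximum degree by at most $N$. A Cartesian product
of ladders is also a ladder, and these three quantities add. Every graph
generated from the two-vertex chain is therefore a ladder with
$\Delta\leq D=\|A\|$.

For distinct $u$ and $w$ on one level, $(RR^T)_{uw}=(R^TR)_{uw}$. The weights
are positive, so $u$ and $w$ share a lower neighbor if and only if they share
an upper one. Suppose that a classical walker at $u$ knows the set $\Lambda$
of lower neighbors of $u$, which is initially empty. It moves to any neighbor
$v\notin\Lambda$, and thus rises one level. A lower neighbor $w\neq u$ of $v$
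shares $v$ with $u$, and so is adjacent to a member of $\Lambda$. An upper
neighbor of $v$ lies three levels above $\Lambda$, and so is not. Querying $v$
and the members of $\Lambda$ therefore identifies the lower neighbors of $v$,
and the step can be repeated. This extends the hypercube algorithm of
Ref.~\cite{Childs03}. \emph{It reaches the top in $O(D^2)$ queries, which is
quadratic in the scaled quantum time $\|A\|t_h=\pi D/2$.} In particular, it
crosses the iterated products put forward as hard instances in
Ref.~\cite{Feder06}.

The squares can be removed without affecting the quantum walk. Take levels
$L_0,\ldots,L_n$ with $|L_\ell|=\binom{n}{\ell}$ and $n\geq2$, and let
$L_0=\{a\}$ and $L_n=\{b\}$. Join $L_\ell$ to $L_{\ell+1}$ by a simple
bipartite graph with degrees $n-\ell$ and $\ell+1$ on the two sides. Such
graphs exist, as the hypercube shows; choose them uniformly and independently.
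The result is an $n$-regular graph of the layered type studied in
Ref.~\cite{BLH}. The uniform superpositions over the levels span an invariant
subspace on which $A=K_n$, so every such graph has PST from $a$ to $b$ at
$t_h=\pi/2$. As in Ref.~\cite{Childs03}, the vertices receive distinct random
$2n$-bit names, and only the name of $a$ is supplied. Each neighbor list is
put in a random order. \emph{A classical algorithm making $Q$ queries then
encounters $b$ with probability}
\begin{equation}
p_b=O\big(n^{7/2}Q^2\,2^{-n}\big).
\label{find}
\end{equation}

To prove this, use finer queries that submit a vertex $v$ and a position in
its list. The answer is the neighbor $w$ at that position, together with the
position of $v$ in the list of $w$. Then $q=nQ$ fine queries suffice, and one
may assume that $q\leq2^n$ and that no known edge is requested. Each attempt
to guess an unseen name succeeds with probability $O(2^{-n})$, which is
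absorbed in Eq.~(\ref{find}). Otherwise the names only show which of the
returned vertices coincide. Fix the algorithm's random bits and the names in
order of discovery, so that the algorithm is deterministic. Its \emph{record}
$\rho$ consists of the explored subgraph, the list positions, and the level
$\ell(w)$ of each discovered vertex. The levels are not shown to the
algorithm.

The record will be compared with that of a mock experiment, as in the
H-coefficient method of cryptography~\cite{Patarin}. Let
$h=\lfloor n/2\rfloor$. Sample the graph as before and keep the levels up to
$h$, but let each edge that rises from $L_h$ enter its own infinite tree. Tree
vertices also carry levels, starting with $h+1$. One with level $\ell$ has
$\ell$ lower and $n-\ell$ upper neighbors, counting its parent, listed in
random order. Call the discovered tree vertices, and the queries that discover
them, \emph{outer}. Every mock record obeys
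\begin{equation}
P_{\rm real}(\rho)\geq P_{\rm mock}(\rho)
\bigg[1-\sum_{w\ {\rm outer}}\frac{q}{|L_{\ell(w)}|}\bigg].
\label{ratio}
\end{equation}

Indeed, a record occurs exactly when all of its queries have the recorded
answers, so its probability can be evaluated with the outer queries postponed
to the end. The other answers have the same joint distribution in both
experiments. An outer query at $v$ leads upward with probability equal to the
fraction of unexplored edges of $v$ that lead upward, again in both
experiments. If its endpoint is new, the returned position is uniform in both.
It remains to show that a real query into a level $L$ returns a known vertex
with conditional probability at most $q/|L|$.

Given the history, the real graph is uniform among those containing the
explored edges. Let $u\in L$ be known, with $vu$ not an explored edge, and let
$u'\in L$ be undiscovered. Fix all edges that meet neither $u$ nor $u'$. This
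determines which vertices on the level of $v$ are adjacent to both, to
neither, or to exactly one of them. The degrees of $u$ and $u'$ are equal, so
the last class has even size $2m$ and is split evenly. The split is uniform,
except that some number $s$ of its members are already tied to $u$. Any other
member goes to $u$ with probability $(m-s)/(2m-s)\leq1/2$. Thus no known
vertex is a more likely endpoint than an undiscovered one. At most $q$
vertices are known, which gives the bound $q/|L|$. Multiplying over the outer
queries gives Eq.~(\ref{ratio}).

The bracket in Eq.~(\ref{ratio}) is non-positive for any record that contains
level $n$. Summing over the other records therefore gives, apart from the
guessed names,
\begin{equation}
p_b\leq q\,\mathbb{E}_{\rm mock}\sum_{w\ {\rm outer}}\frac{1}{|L_{\ell(w)}|}.
\end{equation}
The mock answers are independent of the levels inside the trees. Conditioned
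on these answers, the levels along the path to an outer vertex evolve as for a
non-backtracking random walk on the hypercube, started on a uniformly random
edge from $L_h$ to $L_{h+1}$. This walk is doubly stochastic on directed
edges, so no edge ever has probability greater than $1/[(n-h)|L_h|]$. Since
$n|L_\ell|$ directed edges enter level $\ell$, the probability that
$\ell(w)=\ell$ is at most $2|L_\ell|/|L_h|$. Hence
$p_b\leq2(n+1)q^2/\binom{n}{h}$, which is Eq.~(\ref{find}).

Exponential growth in $\Delta t_h$ is the most that can be achieved. On any
unweighted graph with PST, comparing power series gives
\begin{equation}
\langle b|e^{(A-\Delta)t_h}|a\rangle\geq
e^{-\Delta t_h}|\langle b|e^{-iAt_h}|a\rangle|=e^{-\Delta t_h}.
\end{equation}
The left side is the probability that a classical walker ends at $b$ if it
takes a Poisson number of steps with mean $\Delta t_h$, each time choosing one
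of $\Delta$ list positions and giving up if it is empty. Thus
$e^{O(\Delta t_h)}$ queries always suffice to encounter $b$, and by
Eq.~(\ref{find}) $e^{\Omega(\Delta t_h)}$ can be necessary.

The bound~(\ref{find}) stops near $Q=\sqrt V$, where the algorithm begins to
find cycles in the largest levels. Predicting the destination of the particle
can be much harder. Consider circuits on basis states $|w,c\rangle$, where $w$
is a string of $n$ data bits with $n$ even, and $c$ takes $C$ control values.
A \emph{gate} is a real orthogonal matrix with entries in
$\{0,\pm\frac12,\pm1\}$ that changes at most two bits of $w$. It is either
fixed, or diagonal with each entry depending on at most one bit of an input
string. The \emph{amplitude} of a circuit $W$ is $y=\langle0|W|0\rangle$.
Let $f(x)=\pm1$ be defined on some set of input strings $x$, and let
$\mathcal R(f)$ be the number of bits that a randomized algorithm must read to
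evaluate $f$ with error at most $1/3$. The main result is the following.

\emph{Suppose that a circuit of $T$ gates has $f(x)y(x)\geq\delta>0$ wherever
$f$ is defined, and put $\kappa=nTC/\delta$. Then there is a family of
unweighted graphs on a common set of $2^n\kappa^{O(1)}$ vertices, with
$\Delta=\kappa^{O(1)}$ and three fixed vertices $a$, $b_+$ and $b_-$, each of
which has PST from $a$ to either $b_+$ or $b_-$ at $t_h=\pi/16$. A classical
algorithm that decides which, with error at most $1/3$, needs}
\begin{equation}
Q=\Omega\big(\min\{\mathcal R(f),2^n\}\big)
\label{main}
\end{equation}
\emph{queries.}

The hypothesis covers any bounded-error algorithm $W$ made of phase queries
and the universal Toffoli and Hadamard gates~\cite{Shi03}. With a spare qubit,
each Hadamard gate can be replaced by the two-qubit Hadamard transform $F$,
whose entries are $\pm\frac12$. If $\sigma^z$ acts on the output qubit, the
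circuit $W^T\sigma^zW$ then has $\delta=1/3$. The proof first makes the
circuit exact, then converts it to a graph with edge weights $\pm1$, and
finally removes the signs.

Three operations on circuits are needed. To \emph{halve} an amplitude, adjoin
two control qubits and apply $F$ to them. To \emph{average} the amplitudes of
two circuits, pad their control spaces to equal size and adjoin two control
qubits. Apply $F$, run the circuit selected by the first new qubit, and apply
$F$ again. To \emph{amplify}~\cite{Brassard02}, use the diagonal gate
$Z=2|0\rangle\langle0|-1$ and the identity
\begin{equation}
-\langle0|WZW^TZW|0\rangle=3y-4y^3.
\label{amplify}
\end{equation}
All three operations use only gates of the allowed type. Halving followed by
amplifying gives the Newton--Schulz iteration $y'=(3y-y^3)/2$, which preserves
the sign of $y$ and satisfies
\begin{equation}
1-y'^2=(1-y^2)^2(1-y^2/4)\leq(1-y^2)^2.
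\end{equation}
After $r=\lceil\log_2(n/\delta^2)\rceil$ rounds, the residual $\beta=f-y$
obeys
\begin{equation}
|\beta|\leq1-y^2\leq(1-\delta^2)^{2^r}\leq e^{-n}.
\end{equation}
The circuit now has $P\leq3^r(T+3)$ gates and $4^rC$ control values, both of
which are $\kappa^{O(1)}$.

The residual can be cancelled exactly with a second input string $z$ that is
almost useless to a classical algorithm. Because $y$ is a multiple of
$2^{-P}$ and $2^{n-1}|\beta|<1$, expansion in base four gives
\begin{equation}
\beta=2^{1-n}\sum_{i=1}^P\sum_{j=1}^3\epsilon_{ij}4^{-i},
\qquad\epsilon_{ij}\in\{0,\pm1\}.
\end{equation}
Start from the reference string $z^0_{wij}=(-1)^{w_1}$. For each
$\epsilon_{ij}\neq0$, choose $w$ uniformly among the $2^{n-1}$ strings with
$z^0_{wij}=-\epsilon_{ij}$, and flip that one sign. The resulting string $z$
has $\sum_wz_{wij}=2\epsilon_{ij}$.

Take the control values to be $0$ and the pairs $ij$. Let the circuit $E$
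apply $F$ to $n/2$ disjoint pairs of data bits, and then to the four control
states $0,i1,i2,i3$ for $i=1,\ldots,P$ in turn. It prepares
\begin{equation}
E|0\rangle=2^{-n/2}\sum_w\Big(2^{-P}|w,0\rangle
+\sum_{ij}2^{-i}|w,ij\rangle\Big).
\end{equation}
Let the gate $Z_z$ multiply $|w,ij\rangle$ by $z_{wij}$ and $|w,0\rangle$ by
$(-1)^{w_1}$. Then $E^TZ_zE$ has amplitude exactly $\beta$. Averaging it with
the previous circuit gives the amplitude $(y+\beta)/2=f/2$, which
Eq.~(\ref{amplify}) turns into $f$. The final circuit is orthogonal, so
\begin{equation}
O_D\cdots O_1|0\rangle=f(x)|0\rangle.
\label{exact}
\end{equation}
Here identity gates have been added so that $O_1=O_D=1$ and $D$ is a multiple
of four. Both $D$ and the final number $C'$ of control values are
$\kappa^{O(1)}$.

Suppose that a classical algorithm evaluates $f$ with error at most $1/3$ on
all such pairs $(x,z)$ by reading $q\leq2^n/24$ bits. Run it on $(x,z^0)$
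instead. For fixed $x$ and fixed random bits, each position that it reads is
flipped in $z$ with probability at most $2^{1-n}$. The runs on $z^0$ and $z$
therefore differ with probability at most $1/12$. This gives an algorithm that
uses $x$ alone and errs with probability at most $5/12$, which a constant
number of repetitions reduces to $1/3$. Thus evaluating $f$ from $(x,z)$
requires $\Omega(\min\{\mathcal R(f),2^n\})$ bits.

The next step follows Peres~\cite{Peres85} in using the chain $K_D$ as a clock
for the circuit. Its irrational couplings could be removed by unfolding it to
a hypercube, but this would multiply the size by $2^D$. Quaternions do the
same job with a factor of four. By Lagrange's theorem $J_\ell^2$ is a sum of
four integer squares, so multiplication by the corresponding quaternion is an
integer $4\times4$ matrix $M_\ell$ with
$M_\ell^TM_\ell=M_\ell M_\ell^T=J_\ell^2$. Choose these matrices for
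$2\leq\ell\leq D/2$, and set $M_{D+1-\ell}=M_\ell^T$. Let $v_1$ be the first
basis vector of $\mathbb R^4$, and define the unit vectors
$v_\ell=M_\ell v_{\ell-1}/J_\ell$. The matrices cancel in pairs about the
center of the chain, so that $v_{D-1}=v_1$.

Define a signed graph, with adjacency matrix $S$, on the vertices
$(\ell,w,c,\alpha,\mu)$. The layer index is $0\leq\ell<D$, the quaternion
index is $1\leq\alpha\leq4$, and $\mu$ labels $2D$ copies. For
$2\leq\ell\leq D-1$, each entry $g$ of $2O_\ell\otimes M_\ell$ is an integer
with $|g|\leq2J_\ell\leq2D$. Join the copies of its column index in layer
$\ell-1$ to the copies of its row index in layer $\ell$ by a fixed
$|g|$-regular bipartite graph, and give these edges the sign of $g$. Finally,
choose one vertex $o$ with $\ell=0$ and $w=0$. Join it by positive edges to
all $2D$ copies of $(w,c,\alpha)=(0,0,1)$ in each of the layers $1$ and $D-1$.

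Let $|\phi_\ell\rangle$ be the normalized state in layer $\ell$ that is
uniform in $\mu$ and equals $O_\ell\cdots O_1|0\rangle\otimes v_\ell$ in the
other indices. By construction and Eq.~(\ref{exact}),
\begin{align}
S|o\rangle&=\sqrt{2D}\,\big(|\phi_1\rangle+f|\phi_{D-1}\rangle\big),
\nonumber\\
S|\phi_1\rangle&=\sqrt{2D}\,|o\rangle+2J_2|\phi_2\rangle,\nonumber\\
S|\phi_\ell\rangle&=2J_\ell|\phi_{\ell-1}\rangle
+2J_{\ell+1}|\phi_{\ell+1}\rangle,\nonumber\\
S|\phi_{D-1}\rangle&=2J_{D-1}|\phi_{D-2}\rangle+f\sqrt{2D}\,|o\rangle,
\label{ring}
\end{align}
where $2\leq\ell\leq D-2$ in the third line. The clock has become a ring whose
flux is the answer $f$. Let $\Phi$ map the interior chain states
$|\ell\rangle$ to $|\phi_\ell\rangle$, and the end states $|0\rangle$ and
$|D\rangle$ to $|o\rangle/\sqrt2$ and $f|o\rangle/\sqrt2$. Since
$J_1=J_D=\sqrt D$, Eqs.~(\ref{ring}) give $S\Phi=2\Phi K_D$ on the invariant
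subspace of chain states with mirror parity $f$. This subspace contains
$(|0\rangle+f|D\rangle)/\sqrt2$, whose image is $|o\rangle$.
Equation~(\ref{mirror}) now yields
\begin{equation}
e^{-iS\pi/4}|o\rangle=f(x)|o\rangle.
\label{phase}
\end{equation}

Signs can be traded for a second copy of each vertex, with $S$ acting on the
antisymmetric states~\cite{Covers}. The obstacle is that a particle on a
single vertex is also half in the symmetric states, where it would ordinarily
evolve under the unsigned graph and need not refocus. The remedy is to add
edges that cancel in the antisymmetric sector and make the symmetric sector
periodic. On the vertices of $S$, let $Y$ be the adjacency matrix that joins
two vertices whenever their layers differ and their data strings differ in at
most two bits. Every edge of $S$ is an edge of $Y$.

The matrix $Y$ is a tensor product of three factors. The first is the
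adjacency matrix of the complete graph on the $D$ layers. The second is
$1+\sum_iX_i+\sum_{i<j}X_iX_j$, where $X_i$ flips data bit $i$. Both have
integer eigenvalues. The third is the all-ones matrix on $(c,\alpha,\mu)$,
with eigenvalues $0$ and $8C'D$. All eigenvalues of $Y$ are thus multiples of
eight, and
\begin{equation}
e^{-iY\pi/4}=1.
\label{period}
\end{equation}
Replace each vertex $u$ by two vertices $(u,\pm)$, and join $(u,s)$ to
$(v,s')$ with the weight
\begin{equation}
\omega=2\,(Y_{uv}+ss'S_{uv})\in\{0,2,4\}.
\label{cover}
\end{equation}
This graph acts as $4Y$ on symmetric states and as $4S$ on antisymmetric
states. By Eqs.~(\ref{phase}) and (\ref{period}), after a time $\pi/16$ the
state $|o,+\rangle$ has become exactly $|o,f(x)\rangle$.

The remaining weights are removed by expanding vertices into cells, which
reverses the quotient construction of Ref.~\cite{Bachman12}. Replace $(u,s)$
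by $m_u$ vertices, where $m_o=1$, $m_u=16$ if $S_{ou}=1$, and $m_u=4$
otherwise. These sizes do not depend on $x$ or $z$. Replace an edge of weight
$\omega$ by a fixed simple bipartite graph between the two cells, with degree
$\omega\sqrt{m_v/m_u}$ on the side of $u$ and $\omega\sqrt{m_u/m_v}$ on the
side of $v$. At $o$, Eq.~(\ref{cover}) gives only weight $4$ into cells of
size $16$ and weight $2$ into cells of size $4$, and both cases are complete
bipartite graphs. Elsewhere the degrees are $(\omega,\omega)$ between equal
cells, and $(2\omega,\omega/2)$ between cells of sizes $4$ and $16$. They are
integers no larger than the opposite cell, so all of these graphs exist. The
uniform states of the cells span an invariant subspace with matrix elements
$\omega$, and the evolution of the single vertex $(o,+)$ is unchanged.

To make the particle move for either value of $f$, take the Cartesian product
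with the complete bipartite graph on $2+128$ vertices. Between the two
vertices $\xi$ and $\xi'$ of its small side, that graph acts as the three-site
chain $8K_2$, and so has PST at $\pi/16$. The product is unweighted and has
PST from $a=(o,+,\xi)$ to $b_{f(x)}=(o,f(x),\xi')$. Its size and degree are
\begin{equation}
V=\Theta(2^nC'D^2),\qquad\Delta=O(n^2C'D^2).
\end{equation}
Each neighbor list is determined by one row of $S$, which involves at most two
gates and hence at most two bits of $(x,z)$. An algorithm that identifies the
output with $Q$ queries therefore evaluates $f$ from $2Q$ bits of $(x,z)$.
This completes the proof of Eq.~(\ref{main}).

A suitably hard function is $k$-fold Forrelation~\cite{Aaronson18}. Its input
lists the entries of $k$ diagonal sign matrices $Z_1,\ldots,Z_k$ of size
$2^n$, which define the amplitude
\begin{equation}
y_k=\langle0|HZ_kH\cdots HZ_1H|0\rangle,\qquad H=F^{\otimes n/2}.
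\end{equation}
With $\gamma=2^{-5k}$, set $f=1$ if $y_k\geq\gamma$ and $f=-1$ if
$|y_k|\leq\gamma/2$. Bansal and Sinha~\cite{Bansal21} proved for all $k\geq2$
that
\begin{equation}
\mathcal R(f)=\Omega\bigg(\frac{1}{k^{29}}
\Big[\frac{2^n}{\log(k2^n)}\Big]^{1-1/k}\bigg).
\end{equation}
Repeatedly halving the gate $-1$ gives the amplitudes $-\gamma$ and
$-\gamma/2$, whose average is $-3\gamma/4$. Averaging this with $y_k$ gives a
circuit with $\delta=\gamma/8$, $T=O(kn)$ and $C=O(\gamma^{-2})$. Choosing
$k=\lfloor\log_2n\rfloor$ makes $\kappa$ polynomial in $n$. \emph{There are
therefore unweighted graphs with PST at $t_h=\pi/16$ for which}
\begin{equation}
\Delta=(\log V)^{O(1)},\qquad Q\geq V^{1-O(1/\log\log V)}.
\label{final}
\end{equation}
Since $V$ queries reveal the entire graph, the limiting exponent cannot be
improved. Nor can the degree be held constant~\cite{Godsil12}.

Both families use identical, time-independent couplings and require no
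intermediate measurement. Any number of non-interacting spinor bosons placed
on the input therefore arrive at the output with their joint spin state
intact. The connectivity is far from that of a spatial lattice, so the natural
implementation is on a quantum computer. There the CTQW can be simulated to
accuracy $\varepsilon$ with a number of queries polynomial in $\log V$ and
$\log(1/\varepsilon)$~\cite{Berry15}. The two lower bounds concern different
tasks: Eq.~(\ref{find}) applies to finding a hidden output, and
Eq.~(\ref{final}) to choosing between two known ones. Whether finding the
output of an unweighted graph with PST and polylogarithmic degree can also
require $V^{1-o(1)}$ queries is not settled here.

\begin{thebibliography}{99}

\small

\bibitem{Childs03}
A.~M.~Childs, R.~Cleve, E.~Deotto, E.~Farhi, S.~Gutmann, and D.~A.~Spielman,
Proceedings of the 35th ACM Symposium on Theory of Computing, 59 (2003).

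\bibitem{BLH}
S.~Balasubramanian, T.~Li, and A.~W.~Harrow, arXiv:2307.15062.

\bibitem{LLL}
G.~Li, L.~Li, and J.~Luo, Proceedings of the ACM-SIAM Symposium on Discrete
Algorithms (2024).

\bibitem{Christandl04}
M.~Christandl, N.~Datta, A.~Ekert, and A.~J.~Landahl, Phys. Rev.
Lett.~{\bf 92}, 187902 (2004).

\bibitem{Feder06}
D.~L.~Feder, Phys. Rev. Lett.~{\bf 97}, 180502 (2006); quant-ph/0606065.

\bibitem{Peres85}
A.~Peres, Phys. Rev. A~{\bf 32}, 3266 (1985), building on Feynman's clock
construction; for a review see A.~Kay, arXiv:0903.4274.

\bibitem{Underwood10}
M.~S.~Underwood and D.~L.~Feder, Phys. Rev. A~{\bf 82}, 042304 (2010).

\bibitem{Childs09}
A.~M.~Childs, Phys. Rev. Lett.~{\bf 102}, 180501 (2009).

\bibitem{Godsil12}
C.~Godsil, Electron. J. Linear Algebra~{\bf 23}, 877 (2012).

\bibitem{Bansal21}
N.~Bansal and M.~Sinha, Proceedings of the 53rd ACM Symposium on Theory of
Computing (2021); arXiv:2008.07003.

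\bibitem{Sherstov21}
A.~A.~Sherstov, A.~A.~Storozhenko, and P.~Wu, Proceedings of the 53rd ACM
Symposium on Theory of Computing (2021).

\bibitem{Exact}
U.~Girish and R.~A.~Servedio, arXiv:2508.02514; Z.~Ye, arXiv:2611.21189.

\bibitem{Patarin}
J.~Patarin, Lecture Notes in Computer Science~{\bf 5381}, 328 (2009).

\bibitem{Shi03}
Y.~Shi, quant-ph/0205115; D.~Aharonov, quant-ph/0301040.

\bibitem{Brassard02}
G.~Brassard, P.~H\o yer, M.~Mosca, and A.~Tapp, Contemp. Math.~{\bf 305}, 53
(2002). Amplification is interleaved recursively with error reduction in
P.~H\o yer, M.~Mosca, and R.~de~Wolf, Proceedings of ICALP, 291 (2003).

\bibitem{Covers}
D.~Janzing and P.~Wocjan, quant-ph/0610235; J.~Brown {\it et al.}, Quantum
Inf. Comput.~{\bf 13}, 511 (2013); G.~Coutinho and C.~Godsil, Linear
Multilinear Algebra~{\bf 64}, 235 (2016).

\bibitem{Bachman12}
R.~Bachman {\it et al.}, Quantum Inf. Comput.~{\bf 12}, 293 (2012).

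\bibitem{Aaronson18}
S.~Aaronson and A.~Ambainis, SIAM J. Comput.~{\bf 47}, 982 (2018).

\bibitem{Berry15}
D.~W.~Berry, A.~M.~Childs, and R.~Kothari, Proceedings of the 56th IEEE
Symposium on Foundations of Computer Science, 792 (2015).

\end{thebibliography}
\end{document}
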